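\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoremA}{Theorem \ref{holonomy}}
\newtheorem*{theoremB}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Rep}{\mathrm{Rep}}
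\newcommand{\Dec}{\mathrm{Dec}\,}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\Flat}{\mathsf{Flat}}
\newcommand{\GL}{\mathsf{GL}}

\begin{document}

\title{Higher holonomies: the comparison in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct holonomies in all dimensions for flat connections with values in the
differential graded Lie algebra of an arbitrary simplicial Lie group. For a crossed module
they reduce to the surface holonomy of Baez-Schreiber \cite{BaezS}, Faria Martins-Picken
\cite{FP1} and Schreiber-Waldorf \cite{SW}. We then prove that, for the simplicial
automorphism group of a cochain complex, they correspond exactly to the holonomies of flat
superconnections due to Igusa \cite{I}, Block-Smith \cite{BS} and Arias Abad-Sch\"atz
\cite{AS}. This removes the truncation from the two dimensional comparison theorem of
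Arias Abad-Sch\"atz \cite{AS2}. The underlying vector bundles need not be trivial.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this note is to show that the linear and the group valued approaches to higher
parallel transport agree in every dimension.

The linear approach starts from a flat superconnection on a complex of vector bundles
$\E\to M$ with fibre $(V,\partial)$. Using Chen's iterated integrals \cite{Chen}, Igusa \cite{I},
Block-Smith \cite{BS} and Arias Abad-Sch\"atz \cite{AS} attach an operator of degree $1-n$ to each
smooth $n$-simplex in $M$. These operators form a representation up to homotopy of the simplicial
set $\pi_\infty(M)$ of smooth simplices, in which paths act invertibly. We write
\[\int:\Rep_\infty(TM,\E)\to\Rep^\times_\infty(\pi_\infty(M),V)\]
for the resulting map. The group valued approach comes from higher gauge theory. Baez-Schreiber
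\cite{BaezS}, Faria Martins-Picken \cite{FP1} and Schreiber-Waldorf \cite{SW} obtain the holonomy of a
$2$-connection along a surface by solving a differential equation in a Lie crossed module.

Arias Abad-Sch\"atz \cite{AS2} proved, for trivial $\E$, that the $2$-truncation of $\int$ is the surface
holonomy for a crossed module built from $V$. Arias Abad-V\'elez V\'asquez \cite{AV} gave a global
version in terms of principal $2$-bundles. These results discard the holonomies of dimension
at least three, and they see those of dimension two only modulo $[\partial,\End^{-2}(V)]$.

A comparison without truncation requires a group valued holonomy that applies to all of $\End(V)$ in
non-positive degrees. Faria Martins-Picken \cite{FP2} constructed three dimensional holonomies in
$2$-crossed modules, and raised the problem of describing all the holonomies of a representation up to
homotopy in such terms. Kapranov \cite{K} treats every dimension, but for crossed complexes, so that
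brackets between elements of negative degree have to vanish. The constructions of
Bressler-Gorokhovsky-Nest-Tsygan \cite{BGNT} and Getzler \cite{Ge} assume (pro)nilpotence, and that of
\cite{AS3} takes values in a completed enveloping algebra. On the linear side, Holtrop-Pedregal \cite{HP}
recently extended $\int$ to non-flat connections and higher Lie algebroids. They leave open how their
holonomy is related to higher gauge theory.

We work with an arbitrary simplicial Lie group $G$, whose infinitesimal counterpart is the
differential graded Lie algebra $N\g$ of normalized chains. The role of representations of the
fundamental $2$-groupoid is played by the set $\Tw(\pi_\infty(M),G)$ of twisting functions, or
equivalently of simplicial maps from $\pi_\infty(M)$ to the classifying space $\overline{W}G$. Our first
result provides the required holonomy.

\begin{theoremA}
Let $G$ be a simplicial Lie group and $P\to M$ a principal $G_0$-bundle. Parallel transport along paths
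extends to an explicit map
\[\Hol:\Flat(P,N\g)\to\Tw(\pi_\infty(M),G).\]
\end{theoremA}

The holonomy of an $n$-simplex is an ordinary parallel transport in the Lie group $G_{n-1}$. To find it,
we transgress a flat connection on $\Delta_n$ to a flat connection on $\Delta_{n-1}$ whose structure group is
the d\'ecalage of $G$, and iterate. The idea of computing higher holonomy as parallel transport on a
path space is taken from \cite{BaezS,FP2}; the d\'ecalage allows us to repeat it indefinitely. In dimension two
we recover the surface holonomy (Proposition \ref{surface}).

A cochain complex $V$ has a simplicial Lie group of automorphisms $\GL_\bullet(V)$. The main
result is the following.

\begin{theoremB}
Let $(V,\partial)$ be a finite dimensional cochain complex, $P\to M$ a principal $\Aut(V,\partial)$-bundle
and $\E$ the associated complex of vector bundles. There is a commutative diagram
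\[
\xymatrix{
\Rep_\infty(TM,\E)\ar[rr]^-{\int}\ar[d]_{\cong} && \Rep^\times_\infty(\pi_\infty(M),V)\ar[d]^{\W}_{\cong}\\
\Flat(P,N\mathfrak{gl}_\bullet(V))\ar[rr]_-{\Hol} && \Tw(\pi_\infty(M),\GL_\bullet(V))}
\]
whose vertical arrows are explicit bijections.
\end{theoremB}

The diagram commutes strictly and no quotient is taken, so each construction determines the other. The
theorem of \cite{AS2} follows by restricting to dimension two and passing to a quotient
(\S\ref{s:truncation}). As in \cite{AS2}, the statement concerns objects and not the morphisms of the
$dg$-categories. We do not match $\Hol$ with the formulas of \cite{FP2} and \cite{K} above dimension two.

\begin{conventions}
We work over $\mathbb{R}$, and differentials have degree $+1$. A $dg$-algebra $\A$ is unital, finite
dimensional and concentrated in degrees $\le 0$. A $dg$ Lie algebra $L$ is concentrated in degrees $\le0$ and
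finite dimensional in each degree. On $\Omega(U,L)=\Omega(U)\otimes L$ and $\Omega(U,\A)$ we use the total
degree, the Koszul sign rule, and the differential
\[D(\omega\otimes a)=d\omega\otimes a+(-1)^{|\omega|}\omega\otimes\partial a .\]
The set $\Flat(U,L)$ consists of the elements $\alpha=\alpha^1+\alpha^2+\cdots$ of total degree one, with
$\alpha^k$ a $k$-form, such that $D\alpha+\frac12[\alpha,\alpha]=0$. A $dg$-algebra is regarded as a $dg$ Lie algebra
by means of the graded commutator.

We put $I=[0,1]$, $[n]=\{0,\dots,n\}$ and $\Delta_n=\{1\ge t_1\ge\cdots\ge t_n\ge0\}$, with $t_0:=1$. The vertex
$v_i$ has its first $i$ coordinates equal to $1$ and the others equal to $0$. For $j\le n$ we identify
$\Delta_j$ with the face of $\Delta_n$ spanned by $v_0,\dots,v_j$. If $\sigma$ is an $n$-simplex of a simplicial
set and $J$ is a non-decreasing sequence in $[n]$, then $\sigma_J$ is the simplex with vertices $J$ induced by
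$\sigma$. Forms on simplices constitute a simplicial set under pull back, and this is the meaning of
$d_i\alpha$, $s_i\alpha$ and $\alpha_J$. Restriction of a form always means pull back.
\end{conventions}

\section{The linear construction}

In this section we recall the holonomies of a flat superconnection and rewrite them in terms of a gauge
condition on the simplex.

\subsection{Superconnections and their frames}\label{s:super}

Let $L$ be a $dg$ Lie algebra and $G_0$ a Lie group with Lie algebra $L^0$. Assume that the adjoint action
extends to an action by automorphisms of $L$ whose derivative is the bracket. Then a map $g:U\to G_0$ acts on
$\Flat(U,L)$ by
\[\alpha^g=\mathrm{Ad}_{g^{-1}}\alpha+g^{-1}dg .\]

\begin{definition}
A flat $L$-connection on a principal $G_0$-bundle $P\to M$ assigns an element $\alpha_e\in\Flat(U,L)$ to each local
section $e:U\to P$, compatibly with restrictions and so that $\alpha_{eg}=(\alpha_e)^g$. We denote the set of flat
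$L$-connections by $\Flat(P,L)$.
\end{definition}

For a finite dimensional complex $(V,\partial)$, let $\A_V\subset\End(V)$ be the $dg$-algebra formed by the chain
maps and all endomorphisms of negative degree. Let $P$ be a principal bundle for
$\Aut(V,\partial)=(\A_V^0)^\times$ and $\E$ the associated complex of vector bundles. A superconnection on $\E$
is an operator on $\Omega(M,\E)$ which in each local frame has the form $D+\alpha^1+\alpha^2+\cdots$, with
$\alpha^k\in\Omega^k(U)\otimes\End^{1-k}(V)$. It is flat if it squares to zero, that is, if
$D\alpha+\alpha\alpha=0$. In form degree one this equation says that $\alpha^1$ takes values in chain maps.
Therefore the set of flat superconnections is
\begin{equation}\label{frames}
\Rep_\infty(TM,\E)=\Flat(P,\A_V).
\end{equation}
Over a connected manifold, every flat superconnection on a graded vector bundle of finite rank is of this kind,
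because its component of form degree zero is parallel for its component of form degree one.

\begin{remark}\label{choice}
To express holonomies as elements of a fixed algebra or group, we choose a point $e_x\in P_x$ for every $x\in M$,
with no continuity requirement. For the trivial bundle we take the unit section. Given a flat connection and a
smooth simplex $\sigma:\Delta_n\to M$, a section $e$ of $\sigma^*P$ yields $\alpha_e\in\Flat(\Delta_n,L)$ and
elements $g_i\in G_0$ with $e(v_i)=e_{\sigma(v_i)}g_i$.
\end{remark}

\subsection{Representations up to homotopy}

\begin{definition}
Let $X$ be a simplicial set and $\A$ a $dg$-algebra. The set $\Rep^\times_\infty(X,\A)$ consists of the families of
maps $\beta:X_n\to\A^{1-n}$, $n\ge1$, with the following properties:
\begin{enumerate}
\item $\beta$ takes invertible values on $X_1$.
\item $\beta$ equals $1$ on degenerate $1$-simplices and $0$ on all other degenerate simplices.
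\item For every $\sigma\in X_n$,
\begin{equation}\label{structure}
\partial\beta(\sigma)=\sum_{j=1}^{n-1}(-1)^j\big(\beta(d_j\sigma)-\beta(\sigma_{0\dots j})\beta(\sigma_{j\dots n})\big).
\end{equation}
\end{enumerate}
We abbreviate $\Rep^\times_\infty(X,\A_V)$ to $\Rep^\times_\infty(X,V)$.
\end{definition}

These are the structure equations used in \cite{AS,AS2}. For a degenerate simplex, equation \eqref{structure}
follows from condition 2, since at most two terms survive and they cancel.

\subsection{Holonomies as iterated integrals}\label{s:igusa}

Let $\pi_j:I^j\to\Delta_j$ be the map with components $t_i=\max(x_i,\dots,x_j)$. It satisfies
\[\pi_j(x_1,\dots,x_{j-1},0)=\pi_{j-1}(x_1,\dots,x_{j-1}),\qquad \pi_j(x_1,\dots,x_{j-1},1)=v_j .\]
For $x\in I^{n-1}$ put $x_n=1$, and let $\Theta(-,x)$ be the path from $v_0$ to $v_n$ which runs successively
through the legs
\[u\mapsto\pi_j(x_1,\dots,x_{j-1},ux_j),\qquad j=1,\dots,n .\]
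The map $\Theta:I\times I^{n-1}\to\Delta_n$ is Igusa's family of paths. Given $\alpha\in\Flat(\Delta_n,\A)$, let
$\xi(u)$ be the contraction of $\Theta^*\alpha$ with $\partial/\partial u$, where $u$ is the path parameter. It is
a bounded, piecewise smooth form of total degree zero on $I^{n-1}$. Writing $\iota_j$ for the contraction with
$\partial/\partial x_j$, we set
\begin{equation}\label{igusa}
\Psi=\sum_{k\ge0}\ \int_{0\le u_1\le\cdots\le u_k\le1}\xi(u_1)\cdots\xi(u_k)\,du,
\qquad
\beta(\alpha)=\int_{I^{n-1}}(\iota_1\cdots\iota_{n-1}\Psi)\,dx\ \in\A^{1-n}.
\end{equation}
One has $\beta(\alpha^g)=g(v_0)^{-1}\beta(\alpha)g(v_n)$, see Lemma \ref{factor} below. For a flat $\A$-connection
on a principal $(\A^0)^\times$-bundle we can therefore define, in the notation of Remark \ref{choice},
\[\Big(\int\alpha\Big)(\sigma):=g_0\,\beta(\alpha_e)\,g_n^{-1}.\]

\begin{remark}
This is the holonomy of \cite{I,BS,AS}. Sign conventions differ in the literature, and in \cite{AS2} the paths are
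traversed backwards. For $n=1,2$, formula \eqref{igusa} gives the operators of \cite[\S2.3]{AS2}. In particular
a path is sent to the inverse of its usual holonomy. We will not assume the known fact that $\int\alpha$ is a
representation up to homotopy. It will follow, with the signs of \eqref{structure}, from the proof of Theorem
\ref{main}.
\end{remark}

\subsection{The axial gauge}

\begin{definition}
For $0\le k<n$ let $F_k\subset\Delta_n$ be the face spanned by $v_0,\dots,v_k,v_n$. A vector valued form on $\Delta_n$
is axial if, for each $k$, its restriction to $F_k$ has zero contraction with the constant vector field $v_n-v_k$.
\end{definition}

\begin{remark}\label{axial}
We will use the following properties.
\begin{enumerate}
\item Functions are axial. Axial forms are closed under sums and products, under taking components of fixed form
degree, and under pointwise linear maps of the coefficients.
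\item Axial forms are preserved by pull back along the affine map $\Delta_m\to\Delta_n$ induced by a monotone map
$f:[m]\to[n]$ with $f(m)=n$. Indeed, $v_m-v_k$ is sent to $v_n-v_{f(k)}$, and either this vector is zero or $F_k$ is
sent into $F_{f(k)}$.
\item For $n\ge1$, a form $\omega$ is axial if and only if it does not involve $dt_n$ and $d_{n-1}\omega$ is axial.
Here $d_{n-1}\omega$ is the restriction to $F=\{t_n=t_{n-1}\}$. Since $t_1,\dots,t_{n-1}$ are coordinates on $F$, the
restriction of a form without $dt_n$ determines its coefficients at the points of $F$.
\end{enumerate}
\end{remark}

A linear differential equation in $t_n$ with smooth coefficients on $\Delta_n$ and smooth initial values on $F$ has a
unique smooth solution on $\Delta_n$. For existence, extend the data to $\mathbb{R}^n$.

\begin{lemma}\label{Phi}
For $\alpha\in\Flat(\Delta_n,\A)$ there is a unique axial form $\Phi\in\Omega(\Delta_n,\A)$ of total degree zero with
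\[D\Phi+\alpha\Phi=0,\qquad\Phi(v_n)=1 .\]
It is invertible, and its inverse is axial.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $\iota$ be the contraction with $\partial/\partial t_n$. By
Remark \ref{axial}, $\Phi$ has no $dt_n$ and its restriction to $F$ is the solution for $d_{n-1}\alpha$. Put
$S=D\Phi+\alpha\Phi$. The equation $\iota S=0$ reads $\partial\Phi/\partial t_n+(\iota\alpha)\Phi=0$, and it determines
$\Phi$. For this $\Phi$, flatness gives $DS+\alpha S=0$ and hence $\partial S/\partial t_n+(\iota\alpha)S=0$. As $S$
vanishes along $F$, it is zero.

The component $\varphi$ of $\Phi$ of form degree zero is an ordinary parallel transport, so it is invertible. The
rest of $\Phi$ is nilpotent. Thus $\Phi^{-1}$ exists and is a polynomial in $\Phi$ and $\varphi^{-1}$.
\end{proof}

We call a point of a cube generic if its coordinates are pairwise distinct and lie in $(0,1)$. Identities between
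forms on cubes are understood at generic points.

\begin{lemma}\label{max}
Let $\omega\in\Omega(\Delta_j,\A)$ be axial, with $j\ge1$. Then $\iota_j\pi_j^*\omega=0$. For generic
$(x_1,\dots,x_{j-1})$, the value $\rho(u)$ of $\pi_j^*\omega$ at $(x_1,\dots,x_{j-1},u)$ extends to a continuous, piecewise
smooth function of $u\in I$, and
\[\rho(0)=\pi_{j-1}^*\omega,\qquad\rho(1)=\omega(v_j),\qquad\frac{d\rho}{du}=\iota_j\pi_j^*D\omega .\]
\end{lemma}

\begin{proof}
The map $\pi_j$ is linear on each chamber of $I^j$ on which the order of the coordinates is fixed. On such a chamber, let
$k<j$ be the largest index with $x_k>x_j$, or $k=0$ if there is none. Then $t_i=x_j$ for $i>k$, while $t_1,\dots,t_k$ do not
depend on $x_j$. So the chamber is mapped into $F_k$, and $\partial/\partial x_j$ is mapped to $v_j-v_k$. This proves the
first claim, and Cartan's formula gives the derivative of $\rho$.

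A form without $dx_j$ is determined along a hyperplane $\{x_j=x_i\}$, $\{x_j=0\}$ or $\{x_j=1\}$ by its restriction to
that hyperplane. This restriction depends only on the restriction of the continuous map $\pi_j$. The continuity of $\rho$
and its boundary values follow.
\end{proof}

\begin{lemma}\label{factor}
Let $\alpha\in\Flat(\Delta_n,\A)$. For $0\le j\le n$ let $\Phi_j$ be the form of Lemma \ref{Phi} for $\alpha|_{\Delta_j}$, and
for $j<n$ put $K_j=\Phi_j^{-1}\,\Phi_{j+1}|_{\Delta_j}$. Regard $\pi_j$ as a function of the first $j$ coordinates of
$I^{n-1}$. Then
\[\Psi=(\pi_0^*K_0)(\pi_1^*K_1)\cdots(\pi_{n-1}^*K_{n-1}).\]
Moreover, $\beta(\alpha^g)=g(v_0)^{-1}\beta(\alpha)g(v_n)$ for every $g:\Delta_n\to(\A^0)^\times$.
\end{lemma}

\begin{proof}
The ordered exponential $\Psi$ is the product of the ordered exponentials of the legs. After rescaling the parameter, the
$j$-th factor is $y(x_j)$, where $dy/du=y\,\iota_j\pi_j^*\alpha$ and $y(0)=1$. Lemma \ref{max} for $\omega=\Phi_j$ gives
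$d\rho/du=-(\iota_j\pi_j^*\alpha)\rho$. Hence
\[y(x_j)=\rho(0)\rho(x_j)^{-1}=(\pi_{j-1}^*\Phi_j)(\pi_j^*\Phi_j)^{-1}.\]
We multiply these factors and use $\Phi_0=1$, $x_n=1$ and $\Phi_n(v_n)=1$. Finally, replacing $\alpha$ by $\alpha^g$ replaces
$\Phi_j$ by $g^{-1}\Phi_j\,g(v_j)$, and so $K_j$ by $g(v_j)^{-1}K_j\,g(v_{j+1})$.
\end{proof}

\section{The group valued construction}

\subsection{Simplicial Lie groups}

Let $G$ be a simplicial Lie group with simplicial Lie algebra $\g$. The normalized complex $N\g$ has in degree $-k$ the
quotient of $\g_k$ by the span of the degenerate elements. Its differential is $\partial=\sum(-1)^id_i$. By Quillen
\cite{Q}, it is a $dg$ Lie algebra under the shuffle bracket
\[[x,y]=\sum_{(\mu,\nu)}\mathrm{sgn}(\mu,\nu)\,[s_{\nu_q}\cdots s_{\nu_1}x,\ s_{\mu_p}\cdots s_{\mu_1}y],
\qquad x\in\g_p,\ y\in\g_q,\]
where the sum is over the $(p,q)$-shuffles of $\{0,\dots,p+q-1\}$. We regard $G_0$ as a subgroup of each $G_k$ through the
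degeneracies. It acts on $N\g$ by conjugation, as required in \S\ref{s:super}.

\begin{definition}
A twisting function on a simplicial set $X$ with values in $G$ is a family of maps $\tau:X_n\to G_{n-1}$, $n\ge1$, such that
for $\sigma\in X_n$:
\begin{align}
d_0\tau(\sigma)&=\tau(d_1\sigma)\tau(d_0\sigma)^{-1} && (n\ge2),\tag{T1}\\
d_i\tau(\sigma)&=\tau(d_{i+1}\sigma) && (1\le i\le n-1),\tag{T2}\\
s_i\tau(\sigma)&=\tau(s_{i+1}\sigma) && (0\le i\le n-1),\tag{T3}\\
\tau(s_0\sigma)&=1 && (n\ge0).\tag{T4}
\end{align}
We denote the set of twisting functions by $\Tw(X,G)$.
\end{definition}

Twisting functions are the same as simplicial maps $X\to\overline{W}G$, see \cite{May}.

The d\'ecalage \cite{Il} of $G$ is the simplicial Lie group with $(\Dec G)_k=G_{k+1}$, obtained by forgetting the last face
and the last degeneracy. The simplicial identities provide the following morphisms of simplicial Lie groups, which we write in
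simplicial degree $k$:
\[\ell=d_{k+1}:\Dec G\to G,\qquad \mathsf{v}=d_0^{\,k+1}:\Dec G\to G_0,\qquad \mathsf{c}=s_{k+1}:\Dec G\to\Dec\Dec G .\]
Here $G_0$ is regarded as a constant simplicial group. The maps $s_k:\g_k\to\g_{k+1}$ preserve degenerate elements, because
$s_ks_i=s_is_{k-1}$ for $i<k$. They induce a linear map of degree zero
\[\s:N\g\to N\Dec\g,\]
which is not a chain map in general. It is natural in $G$, and equivariant with respect to $s_0:G_0\to G_1$. If $\s'$ is the
corresponding map for $\Dec G$, then $d_{k+1}s_k=\mathrm{id}$ and $s_{k+1}s_k=s_ks_k$ give
\begin{equation}\label{dec}
\ell\,\s=\mathrm{id},\qquad \mathsf{c}\,\s=\s'\s .
\end{equation}
We let all these maps act on forms through their coefficients.

\subsection{Holonomies with values in simplicial Lie groups}

The construction rests on the following lemma.

\begin{lemma}\label{lift}
Let $L$ be a $dg$ Lie algebra and let $\eta\in\Omega(\Delta_n,L)$ have total degree one. There is a unique
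$\bar\eta\in\Flat(\Delta_n,L)$ such that $\bar\eta-\eta$ is axial.
\end{lemma}

\begin{proof}
For $n=0$ the only element of total degree one is zero. Let $n\ge1$, write $\bar\eta=\eta+\mu$, and let $\iota$ be the
contraction with $\partial/\partial t_n$. By Remark \ref{axial} and induction, $\mu$ has no $dt_n$, and its restriction to $F$
is the unique axial form which makes $\bar\eta|_F$ flat. For such a $\mu$, the curvature
$R(\bar\eta)=D\bar\eta+\frac12[\bar\eta,\bar\eta]$ satisfies
\[\iota R(\bar\eta)=\frac{\partial\mu}{\partial t_n}+[\iota\eta,\mu]+\iota R(\eta).\]
So $\iota R(\bar\eta)=0$ is a linear differential equation, and it determines $\mu$. For this $\mu$, contracting the Bianchi
identity $DR(\bar\eta)+[\bar\eta,R(\bar\eta)]=0$ yields
\[\frac{\partial R(\bar\eta)}{\partial t_n}+[\iota\eta,R(\bar\eta)]=0 .\]
Since $R(\bar\eta)$ vanishes along $F$, it vanishes everywhere.
\end{proof}

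\begin{definition}
Let $\alpha\in\Flat(\Delta_n,N\g)$. Its lift $\Lambda\alpha\in\Flat(\Delta_n,N\Dec\g)$ is the unique flat connection such that
$\Lambda\alpha-\s\alpha$ is axial. For $n\ge1$, its transgression is
\[\T\alpha:=d_n\Lambda\alpha\in\Flat(\Delta_{n-1},N\Dec\g).\]
Its holonomy $\tau(\alpha)=\tau_G(\alpha)\in G_{n-1}$ is defined recursively:
\begin{itemize}
\item If $n=1$, then $\tau_G(\alpha)=y(1)$, where $y:I\to G_0$ solves $y^{-1}dy=\alpha$ with $y(0)=1$.
\item If $n\ge2$, then $\tau_G(\alpha)=\tau_{\Dec G}(\T\alpha)\in(\Dec G)_{n-2}=G_{n-1}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{properties}
The lift has the following properties.
\begin{enumerate}
\item It is natural in $G$, and it commutes with pull back along monotone maps that preserve the last vertex.
\item $\ell\Lambda\alpha=\alpha$.
\item $\Lambda\Lambda\alpha=\mathsf{c}\Lambda\alpha$.
\item $\Lambda(\alpha^g)=(\Lambda\alpha)^g$ for $g:\Delta_n\to G_0\subset G_1$.
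\end{enumerate}
\end{lemma}

\begin{proof}
Each claim follows from Remark \ref{axial} and the uniqueness in Lemma \ref{lift}. For the first this is immediate. Put
$\mu=\Lambda\alpha-\s\alpha$. The connections $\ell\Lambda\alpha$, $\mathsf{c}\Lambda\alpha$ and $(\Lambda\alpha)^g$ are flat. By
\eqref{dec} and the equivariance of $\s$,
\[\ell\Lambda\alpha-\alpha=\ell\mu,\qquad
\mathsf{c}\Lambda\alpha-\s'\Lambda\alpha=(\mathsf{c}-\s')\mu,\qquad
(\Lambda\alpha)^g-\s(\alpha^g)=\mathrm{Ad}_{g^{-1}}\mu,\]
and these three forms are axial.
\end{proof}

\begin{proposition}\label{twisting}
The holonomy $\tau$ is a twisting function on the simplicial set $\Flat(\Delta_\bullet,N\g)$. It is natural in $G$, and
$\tau(\alpha^g)=g(v_0)^{-1}\tau(\alpha)g(v_1)$ for $g:\Delta_n\to G_0$.
\end{proposition}

\begin{proof}
Naturality and the formula for $\tau(\alpha^g)$ are standard for $n=1$. They follow in general by induction from parts 1 and 4 of
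Lemma \ref{properties}. We prove (T1)--(T4) by induction on $n$, for all $G$ at once. Let $\alpha\in\Flat(\Delta_n,N\g)$. Part 1
of the lemma gives
\[\T d_i\alpha=d_i\T\alpha\quad(i<n,\ n\ge2),\qquad \T s_i\alpha=s_i\T\alpha\quad(i<n).\]
Hence (T1) for $n\ge3$, (T2) and (T3) for $i\le n-2$, and (T4) for $n\ge1$ are the same identities for $\T\alpha$ and $\Dec G$.
Identity (T4) for $n=0$ is clear. Three cases remain.

\emph{(T1) for $n=2$.} The form $\mathsf{v}\Lambda\alpha$ is an ordinary flat $\g_0$-connection on $\Delta_2$. An axial $1$-form on
$\Delta_1$ is zero, so on the edges $02$ and $12$ this connection equals $\mathsf{v}\s\alpha=\alpha^1$. On the edge $01$ it equals
$\mathsf{v}\T\alpha$. Its holonomy around the triangle is trivial, which says that
$d_0\tau(\alpha)\,\tau(d_0\alpha)=\tau(d_1\alpha)$.

\emph{(T2) for $i=n-1$.} By naturality and part 2 of the lemma,
\[d_{n-1}\tau(\alpha)=\ell\,\tau(\T\alpha)=\tau(\ell\,\T\alpha)=\tau(d_n\alpha).\]

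\emph{(T3) for $i=n-1$.} We have $\T s_n\alpha=d_{n+1}s_n\Lambda\alpha=\Lambda\alpha$, so $\tau(s_n\alpha)=\tau(\Lambda\alpha)$. If $n=1$,
then $\Lambda\alpha=\s\alpha$, whose holonomy is $s_0\tau(\alpha)$. If $n\ge2$, part 3 of the lemma gives
\[\tau(\Lambda\alpha)=\tau(\T\Lambda\alpha)=\tau(\mathsf{c}\T\alpha)=\mathsf{c}\,\tau(\T\alpha)=s_{n-1}\tau(\alpha).\qedhere\]
\end{proof}

\begin{theorem}\label{holonomy}
Let $G$ be a simplicial Lie group and $P\to M$ a principal $G_0$-bundle. In the notation of Remark \ref{choice}, the formula
$\Hol_\alpha(\sigma):=g_0\,\tau(\alpha_e)\,g_1^{-1}$ defines a map
\[\Hol:\Flat(P,N\g)\to\Tw(\pi_\infty(M),G).\]
For trivial bundles it is given by $\Hol_\alpha(\sigma)=\tau(\sigma^*\alpha)$, and it is natural in $M$ and $G$.
\end{theorem}

\begin{proof}
Replacing $e$ by $eg$ replaces $\alpha_e$ by $(\alpha_e)^g$ and $g_i$ by $g_ig(v_i)$. By Proposition \ref{twisting}, this does not
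change $\Hol_\alpha(\sigma)$. We may therefore compute the holonomies of the faces and degeneracies of $\sigma$ with the pull backs
of one section $e$. Then (T1)--(T4) follow from the same identities for $\tau$. In (T1) the factors $g_2$ cancel.
\end{proof}

\subsection{The two dimensional case}\label{s:surface}

Put $E=\ker(d_1:G_1\to G_0)$, with Lie algebra $\mathfrak{e}\cong(N\g)^{-1}$. Denote by $\rhd$ the conjugation action of $G_0$ on
$E$ and $\mathfrak{e}$. Every Lie crossed module is of the form $d_0:E\to G_0$, where $G$ is the nerve of the associated
$2$-group. In that case $N\g=(\mathfrak{e}\to\g_0)$, and $\alpha\mapsto(A,B):=(\alpha^1,-\alpha^2)$ identifies $\Flat(M,N\g)$ with
the set of flat $2$-connections.

A $2$-path is a piecewise smooth map $\Gamma:I^2\to M$ such that the paths $\Gamma_s=\Gamma(-,s)$ have fixed end points. Let
$g_s(t)$ be the parallel transport along $\Gamma_s$, so that $(\partial_tg_s)g_s^{-1}=-A(\partial_t\Gamma)$ and $g_s(0)=1$. In the
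conventions of \cite{AS2}, the surface holonomy of \cite{BaezS,FP1,SW} is $\Hol^{(2)}(\Gamma)=h(1)$, where $h:I\to E$ solves
\begin{equation}\label{ode}
h^{-1}\frac{dh}{ds}=\int_0^1g_s(t)^{-1}\rhd B(\partial_t\Gamma,\partial_s\Gamma)\,dt,\qquad h(0)=1 .
\end{equation}
This equation makes sense for every simplicial Lie group.

\begin{proposition}\label{surface}
Let $G$ be a simplicial Lie group, $\alpha\in\Flat(M,N\g)$ and $\sigma:\Delta_2\to M$ a smooth simplex. Then, in
$G_1=E\rtimes G_0$,
\[\Hol_\alpha(\sigma)=\Hol^{(2)}(\sigma\circ\Theta)\cdot\Hol_\alpha(\sigma_{01}).\]
\end{proposition}

\begin{proof}
We may assume that $\sigma$ is the identity of $\Delta_2$. Write $X_i=\partial/\partial t_i$. By axiality,
$\Lambda\alpha=\s\alpha+m\,dt_1$, where $m:\Delta_2\to\g_1$ vanishes for $t_1=t_2$. Since $\ell\Lambda\alpha=\alpha$, the function $m$
takes values in $\mathfrak{e}$. For $x\in\mathfrak{e}$ we have
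$\partial\s x=(d_0-d_1)s_1x=\s\partial x-x$. So the flatness of $\Lambda\alpha$ and of $\alpha$ gives
\[\frac{\partial m}{\partial t_2}+[A(X_2),m]=-B(X_2,X_1).\]
Let $k(s)$ be the parallel transport from $(0,0)$ to $(s,0)$, and $l(s,t)$ the one from $(s,0)$ to $(s,t)$. Solving the equation, we
find
\[m(s,0)=\int_0^sl(s,t)^{-1}\rhd B_{(s,t)}(X_2,X_1)\,dt .\]
By definition $\tau(\alpha)=y(1)$, where $y^{-1}dy/ds=A(X_1)+m(s,0)$ and $y(0)=1$. Write $y=hk^{-1}$. Then
$h^{-1}dh/ds=k(s)^{-1}\rhd m(s,0)$. The path $\Theta(-,s)$ runs through $(0,0)$, $(s,0)$, $(s,s)$ and $(1,1)$, and only its middle
segment contributes to the integral in \eqref{ode}. Hence $h$ solves \eqref{ode}. Finally, $k(1)^{-1}=\tau(\alpha_{01})$.
\end{proof}

\section{Relation between the two constructions}

\subsection{Simplicial Lie groups from $dg$-algebras}

Let $\A$ be a $dg$-algebra and $S$ a finite totally ordered set. We write $\C(S,\A)$ for the normalized $\A$-valued cochains on the
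simplex with vertex set $S$. A cochain $f$ of degree $r$ assigns an element $f(J)\in\A^{r-p}$ to each subset $J=\{j_0<\dots<j_p\}$. The
cup product and the differential, which is a derivation of it, are
\begin{align*}
(ff')(J)&=\sum_{q=0}^p(-1)^{q|f'|}f(j_0,\dots,j_q)f'(j_q,\dots,j_p),\\
(\delta f)(J)&=\partial f(J)-(-1)^{|f|}\sum_{q=0}^p(-1)^qf(J\setminus j_q),
\end{align*}
with $f(\emptyset)=0$. The pull back of $f$ along a monotone map $\phi$ takes the value $f(\phi J)$ if $\phi$ is injective on $J$, and
zero otherwise. The cochains which vanish on vertices form a nilpotent ideal. So a cochain of degree zero is invertible if and only if its
values on the vertices are.

\begin{definition}
Let $\Z(S,\A)\subset\C^0(S,\A)$ be the algebra of cocycles of degree zero. The simplicial Lie group $\U(\A)$ is given by the groups of
units $\U(\A)_k=\Z([k],\A)^\times$. We denote its simplicial Lie algebra by $\mathfrak{u}(\A)$. For a complex $V$ we put
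$\GL_\bullet(V)=\U(\A_V)$ and $\mathfrak{gl}_\bullet(V)=\mathfrak{u}(\A_V)$.
\end{definition}

The next lemma is a standard property of the Dold-Kan correspondence, see \cite{SS}.

\begin{lemma}\label{DK}
The maps $f\mapsto f([k])$ induce an isomorphism of $dg$ Lie algebras $N\mathfrak{u}(\A)\cong\A$. It is equivariant for
$\U(\A)_0=(\A^0)^\times$.
\end{lemma}

\begin{proof}
The simplicial vector space $\Z([\bullet],\A)$ is the one that Dold-Kan associates to $\A$, so the map is an isomorphism of complexes.
Equivariance is clear. Let $x$ and $y$ have simplicial degrees $p$ and $q$. When the cup product of $s_{\nu_q}\cdots s_{\nu_1}x$ and
$s_{\mu_p}\cdots s_{\mu_1}y$ is evaluated on $[p+q]$, only the splitting at the vertex $p$ can contribute, and only if no $\nu_i$ is less
than $p$. This singles out the trivial shuffle, which contributes $x([p])y([q])$. Thus the shuffle product corresponds to the product of
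$\A$. The shuffle bracket is its graded commutator.
\end{proof}

Together with \eqref{frames}, this gives the bijection $\Rep_\infty(TM,\E)\cong\Flat(P,N\mathfrak{gl}_\bullet(V))$.

\subsection{Twisting functions from representations up to homotopy}

Let $\beta:X_n\to\A^{1-n}$, $n\ge1$, be any family of maps which is invertible on $X_1$. For $\sigma\in X_n$ and $i\in[n]$ we define an
invertible cochain $w_i\in\C^0(\{i,\dots,n\},\A)$. On $J=\{j_0<\dots<j_p\}$ it is given by
\begin{equation}\label{w}
w_i(J)=\begin{cases}
(-1)^p\beta(\sigma_{i\,j_0\dots j_p})&\text{if }i\notin J,\\
1&\text{if }J=\{i\},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
If $\beta\in\Rep^\times_\infty(X,\A)$, the first formula is valid for all $J$. From now on we identify $\{1,\dots,n\}$ with $[n-1]$.

\begin{proposition}\label{bijection}
For every simplicial set $X$, the formula
\[(\W\beta)(\sigma):=w_0\,w_1^{-1}\in\C^0(\{1,\dots,n\},\A),\qquad\sigma\in X_n,\]
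defines a bijection $\W:\Rep^\times_\infty(X,\A)\to\Tw(X,\U(\A))$.
\end{proposition}

\begin{proof}
Fix $\sigma\in X_n$. Let $\theta$ be the cochain of degree one which vanishes on vertices, equals $1-\beta(\sigma_J)$ on edges, and equals
$(-1)^p\beta(\sigma_J)$ on faces $J$ of dimension $p\ge2$. Then
\[(\delta w_i-w_i\theta)(J)=\partial w_i(J)-\sum_{q<p}(-1)^qw_i(J\setminus j_q)
-(-1)^p\sum_{q<p}w_i(j_0,\dots,j_q)\beta(\sigma_{j_q\dots j_p}).\]
The vanishing of the right hand side is precisely equation \eqref{structure} for the simplex $\sigma_{i\,j_0\dots j_p}$. Hence
$\delta w_i=w_i\theta$, and it follows that $w_0w_1^{-1}$ is a cocycle.

Identities (T2) and (T3) hold because the cochains $w_0,w_1$ of $d_{i+1}\sigma$ and of $s_{i+1}\sigma$ are the pull backs of those of
$\sigma$. For $s_0\sigma$ one has $w_0=w_1$, which is (T4). Identity (T1) is the equation
\begin{equation}\label{cocycle}
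w_0w_1^{-1}=(w_0w_2^{-1})(w_1w_2^{-1})^{-1}\quad\text{on }\{2,\dots,n\}.
\end{equation}

Now let $\tau$ be a twisting function. We show by induction over the skeleta of $X$ that there is exactly one $\beta$ with $\W\beta=\tau$. On
degenerate simplices $\beta$ is prescribed and satisfies \eqref{structure} automatically, while twisting functions are determined by their
values on non-degenerate simplices. So it suffices to consider a non-degenerate $\sigma\in X_n$. For $n=1$ we must take
$\beta(\sigma)=\tau(\sigma)$.

Let $n\ge2$ and $S=\{1,\dots,n\}$. The cochains $w_1$ and $\theta$ are already defined on $S$, and $w_0$ is defined on the proper subsets of
$S$. Put $f=\tau(\sigma)w_1$. By (T1), (T2), \eqref{cocycle} and the induction hypothesis, $f$ agrees with $w_0$ on every facet of $S$.
Therefore $(\W\beta)(\sigma)=\tau(\sigma)$ holds if and only if $\beta(\sigma)=(-1)^{n-1}f(S)$. With this choice $w_0=f$ on $S$, and
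$\delta f=\tau(\sigma)\delta w_1=f\theta$. Evaluating the last equation on $S$ gives \eqref{structure} for $\sigma$.
\end{proof}

\begin{remark}
Proposition \ref{bijection} is a strict counterpart of the known equivalence between the $dg$ nerve and the homotopy coherent nerve
\cite[\S1.3.1]{L}. A simplicial groupoid structure on a higher general linear groupoid also appears in \cite{HP}.
\end{remark}

\subsection{The comparison theorem}

We can now prove the main result, which holds for an arbitrary $dg$-algebra. The version in the introduction is the case $\A=\A_V$.

\begin{theorem}\label{main}
Let $\A$ be a $dg$-algebra and $P\to M$ a principal $(\A^0)^\times$-bundle. Then $\int$ takes values in
$\Rep^\times_\infty(\pi_\infty(M),\A)$, and the diagram
\[
\xymatrix{
\Flat(P,\A)\ar[rr]^-{\int}\ar[d]_{\cong} && \Rep^\times_\infty(\pi_\infty(M),\A)\ar[d]^{\W}_{\cong}\\
\Flat(P,N\mathfrak{u}(\A))\ar[rr]_-{\Hol} && \Tw(\pi_\infty(M),\U(\A))}
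\]
commutes. The vertical arrows are the bijections of Lemma \ref{DK} and Proposition \ref{bijection}.
\end{theorem}

The theorem reduces to the following statement about a single simplex.

\begin{proposition}\label{key}
Let $\alpha\in\Flat(\Delta_n,\A)$ with $n\ge1$. Define $w_0$ and $w_1$ by \eqref{w}, using the iterated integrals $\beta(\alpha_J)$ of
\eqref{igusa}. Then
\[w_0=\tau(\alpha)\,w_1\quad\text{in }\C^0(\{1,\dots,n\},\A).\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma$ be an $n$-simplex in $M$, and choose $e$ and $g_i$ as in Remark \ref{choice}. Let $\underline g$ be the cochain with value $g_j$ on
the vertex $j$ and zero on higher faces. The cochains \eqref{w} of $\int\alpha$ are $g_iw_i\underline g^{-1}$, where the $w_i$ are those of
$\alpha_e$. By Proposition \ref{key}, they satisfy $w_0=\Hol_\alpha(\sigma)w_1$. Evaluating on $\{1,\dots,n\}$, we find that $\beta=\int\alpha$
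equals $\Hol_\alpha$ on $1$-simplices, and that for $n\ge2$
\begin{equation}\label{recursion}
\beta(\sigma)=\sum_{q=2}^n(-1)^{q-1}\,\Hol_\alpha(\sigma)(1,\dots,q)\ \beta(\sigma_{1,q,q+1,\dots,n}).
\end{equation}
The simplices on which $\beta$ is evaluated on the right have dimension less than $n$. The representation $\W^{-1}(\Hol_\alpha)$ satisfies the
same recursion, so it is equal to $\int\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We use induction on $n$, for all $dg$-algebras at once. For $n=1$ the claim is that the ordered exponential solves $dy=y\alpha$. Let $n\ge2$.

\medskip\noindent
{\bf Step 1:} {\em the d\'ecalage of $\U(\A)$ is again a group of units}

Let $\A^\sharp$ be the graded algebra whose elements of degree $-p\le0$ are the triples
\[(b,h,a)\in\A^{-p}\oplus\A^{-p-1}\oplus\A^0,\qquad\text{with }a=0\text{ if }p>0 .\]
They multiply as upper triangular matrices:
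\[(b,h,a)(b',h',a')=(bb',\ bh'+ha',\ aa').\]
Let $\A'\subset\A^\sharp$ be the subalgebra defined by the condition $a=b+\partial h$ in degree zero, and by no condition in negative degrees.
On $\A'$ we put
\[\partial(b,h,a)=(\partial b,\ \partial h+(-1)^pb-a,\ 0).\]
This operator vanishes in degree zero and squares to zero. For factors of degrees $-p$ and $-q$, both sides of the Leibniz rule have middle component
\[(\partial b)h'+(-1)^pb\,\partial h'+(\partial h)a'+(-1)^{p+q}bb'-aa' .\]
So $\A'$ is a $dg$-algebra.

Let $S^+$ be obtained from a non-empty ordered set $S$ by adding a last element $\infty$. For $f\in\C^0(S^+,\A)$ define $\hat f\in\C^0(S,\A^\sharp)$ by
\[\hat f(J)=\big(f(J),\ f(J\cup\infty),\ f(\infty)\big),\]
where the last entry is replaced by $0$ unless $J$ is a vertex. The formula for the cup product shows that $f\mapsto\hat f$ is an injective algebra
homomorphism.

The cocycle condition for $f$ on the edge $\{j,\infty\}$ says that $\hat f(j)\in\A'$. For $|J|\ge2$, the conditions on $J$ and on $J\cup\infty$ are the
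first two components of $\delta\hat f(J)=0$. For an $\A'$-valued cochain, the third component of the cocycle condition says that $a$ is the same at all
vertices. Hence $\Z(S^+,\A)\cong\Z(S,\A')$, naturally in $S$. In other words,
\[\Dec\U(\A)=\U(\A').\]
Under Lemma \ref{DK}, the maps $\ell$ and $\s$ become $\ell(b,h,a)=b$ and $\s(b)=(b,0,b^0)$, where $b^0$ is the component of $b$ of degree zero. In
particular $\s$ is multiplicative.

A form of total degree zero with values in $\A'$ is a triple $Y=(B,H,a)$. Here $B$ and $H=:\h(Y)$ are $\A$-valued forms of total degrees $0$ and $-1$,
and $a$ is a function. Such triples multiply by the rule above, with no additional signs, and
\begin{equation}\label{Dprime}
D(B,H,a)=(DB,\ DH+B-a,\ da).
\end{equation}

\medskip\noindent
{\bf Step 2:} {\em trivialize the lift}

Let $\Phi_j$, $K_j$ and $\Psi$ be the forms of Lemma \ref{factor} for $\alpha$. Put $\Phi=\Phi_n$, and let $\varphi$ be its component of form degree zero.
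Restricting $\Phi$ to the edge from $v_j$ to $v_n$, we see that
\[c_j:=\varphi(v_j)=\beta(\alpha_{jn}),\qquad 0\le j<n .\]
The form $\s\Phi=(\Phi,0,\varphi)$ is invertible with axial inverse, and $-D(\s\Phi)(\s\Phi)^{-1}$ is flat. Since $\s$ is multiplicative and
$D\Phi=-\alpha\Phi$, this flat connection differs from $\s\alpha$ by $(\s D\Phi-D\s\Phi)(\s\Phi)^{-1}$. The de Rham differential commutes with $\s$, so
$\s D-D\s$ acts on each form degree through the coefficients only. The difference is therefore axial, and the flat connection is $\Lambda\alpha$:
\begin{equation}\label{trivial}
D(\s\Phi)+(\Lambda\alpha)\,\s\Phi=0 .
\end{equation}

Put $r=n-1$, and let $\Phi'_j$, $K'_j$ and $\Psi'$ be the forms of Lemma \ref{factor} for $\T\alpha\in\Flat(\Delta_r,\A')$. By Lemma \ref{properties} and the
uniqueness in Lemma \ref{Phi}, we have $\ell\Phi'_j=\Phi_j$. For $0\le j\le r$ consider
\[Y_j:=(\Phi'_j)^{-1}\,\s\Phi|_{\Delta_j}.\]
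By \eqref{trivial}, $DY_j=0$. In particular its third component is constant, and it can be computed at $v_j$, where $\Phi'_j=1$. Thus
\[Y_j=(\Phi_j^{-1}\Phi,\ R_j,\ c_j),\qquad\text{where }R_j=\h\big((\Phi'_j)^{-1}\big)\varphi .\]
The form $R_j$ is axial on $\Delta_j$, and $R_j(v_j)=0$. For $j=r$, equation \eqref{Dprime} gives $DR_r=c_r-K_r$. Applying Lemma \ref{max} to $R_r$ and
integrating, we obtain
\begin{equation}\label{primitive}
\pi_{r-1}^*R_r=\int_0^1(\iota_r\pi_r^*K_r)\,dx_r .
\end{equation}

\medskip\noindent
{\bf Step 3:} {\em compute the iterated integrals of the transgression}

We claim that
\begin{equation}\label{transgressed}
\beta(\T\alpha)=\big(\beta(d_n\alpha),\ -\beta(\alpha)\,c_r^{-1},\ c_0c_r^{-1}\big),
\end{equation}
where the last entry is replaced by $0$ if $r>1$. By Lemma \ref{factor} we can write
\[\Psi'=Q'\,(\pi_{r-1}^*K'_{r-1}),\qquad\Psi=Q\,(\pi_{r-1}^*K_{r-1})(\pi_r^*K_r).\]
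Here $Q'=\prod_{j\le r-2}\pi_j^*K'_j$ and $Q=\ell Q'$ involve only $x_1,\dots,x_{r-2}$ and their differentials. On $\Delta_j$ we have $K'_jY_{j+1}=Y_j$,
and therefore
\[K'_j=\big(K_j,\ (R_j-K_jR_{j+1})c_{j+1}^{-1},\ c_jc_{j+1}^{-1}\big),\qquad 0\le j<r .\]
This gives the first and the third component of \eqref{transgressed}. It also gives
\[\h(\Psi')\,c_r=\h(Q')\,c_{r-1}+Q\,(\pi_{r-1}^*R_{r-1})-Q\,(\pi_{r-1}^*K_{r-1})(\pi_{r-1}^*R_r).\]
If $r=1$, the first two terms vanish, because $Q'=1$ and $R_0=0$. If $r\ge2$, both are annihilated by $\iota_{r-1}$; for the second one this is Lemma
\ref{max}. The form $Q\,(\pi_{r-1}^*K_{r-1})$ has total degree zero and involves neither $x_r$ nor $dx_r$. So by \eqref{primitive} the last term, with its
sign, equals $-\int_0^1(\iota_r\Psi)\,dx_r$. We conclude that
\[\h\big(\beta(\T\alpha)\big)\,c_r=-\int_{I^r}(\iota_1\cdots\iota_r\Psi)\,dx=-\beta(\alpha),\]
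which proves \eqref{transgressed}.

\medskip\noindent
{\bf Step 4:} {\em apply the induction hypothesis}

Let $S=\{1,\dots,n-1\}$, so that $S^+=\{1,\dots,n\}$. Let $w'_0,w'_1\in\C^0(S,\A')$ be the cochains \eqref{w} for $\T\alpha$. Let $z\in\C^0(S,\A^\sharp)$ be the
invertible cochain with value $(1,0,c_j^{-1})$ on the vertex $j$ and zero on higher faces. We claim that
\[w'_i=\hat w_i\,z\qquad\text{for }i=0,1 .\]
Let $J=\{j_0<\dots<j_p\}\subset S$, and suppose first that $i\notin J$. By Lemma \ref{properties}, $(\T\alpha)_{iJ}=\T(\alpha_{iJn})$. Formula
\eqref{transgressed} for the connection $\alpha_{iJn}$ then reads
\[w'_i(J)=\big(w_i(J),\ w_i(J\cup n)\,c_{j_p}^{-1},\ c_ic_{j_p}^{-1}\big),\]
with the last entry replaced by $0$ if $p>0$. As $c_i=w_i(n)$, this is $(\hat w_iz)(J)$. If $i=1\in J$, both sides equal $(1,0,1)$ for $J=\{1\}$, and both
vanish otherwise. This proves the claim.

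By the definition of the holonomy, $\tau(\T\alpha)=\widehat{\tau(\alpha)}$. The induction hypothesis for $\A'$ and $\T\alpha$ therefore says that
\[\hat w_0\,z=\widehat{\tau(\alpha)}\,\hat w_1\,z .\]
We cancel $z$ and use that $f\mapsto\hat f$ is an injective homomorphism.
\end{proof}

Since $\Hol$ is natural in the group, the theorem also describes the holonomy of an arbitrary simplicial Lie group in any representation on a complex.

\begin{corollary}
Let $\rho:G\to\GL_\bullet(V)$ be a morphism of simplicial Lie groups and $\alpha\in\Flat(M,N\g)$. Then $\rho_*\alpha$ is a flat superconnection on $M\times V$, and
$\rho\circ\Hol_\alpha=\W\big(\int\rho_*\alpha\big)$.
\end{corollary}

\subsection{Recovering the truncated comparison}\label{s:truncation}

Let $G=\GL_\bullet(V)$, let $\alpha$ be a flat superconnection on $M\times V$, and put $\beta=\int\alpha$. Evaluation on the edge of $[1]$ identifies the group $E$ of
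\S\ref{s:surface} with the set of $x\in\End^{-1}(V)$ for which $d_0x=1+[\partial,x]$ is invertible. The product becomes $x*y=y+x\,d_0y$. Dividing by
$[\partial,\End^{-2}(V)]$ gives the crossed module $\GL(V)$ used in \cite{AS2}. For $n=2$, equation \eqref{recursion} and Proposition \ref{surface} yield
\begin{equation}\label{exact}
\Hol^{(2)}(\sigma\circ\Theta)=-\beta(\sigma)\,\beta(\sigma_{12})^{-1}\beta(\sigma_{01})^{-1}.
\end{equation}
This identity holds in $\End^{-1}(V)$, before any quotient is taken.

Let $\Gamma$ be a smooth $2$-path, and consider the $2$-simplices $\Gamma_a(t,s)=\Gamma(s,t)$ and $\Gamma_b(t,s)=\Gamma(t,s)$. By \eqref{exact}, the surface holonomies
of $\Gamma_b\circ\Theta$ and $\Gamma_a\circ\Theta$ are
\[x=-\beta(\Gamma_b)\beta(\Gamma_0)^{-1}\qquad\text{and}\qquad y=-\beta(\Gamma_a)\beta(\Gamma_1)^{-1}.\]
We now pass to the crossed module $\GL(V)$ and put $z=\Hol^{(2)}(\Gamma)$. By \cite{BaezS,FP1,SW}, the surface holonomy of a flat $2$-connection is multiplicative under
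vertical composition, and invariant under reparametrizations and homotopies relative to the boundary. It also satisfies
$d_0z=\beta(\Gamma_0)\beta(\Gamma_1)^{-1}$. Since the square is convex, $\Gamma_b\circ\Theta$ followed by $\Gamma$ is homotopic to $\Gamma_a\circ\Theta$, up to reparametrization
of the paths. Hence $x*z=y$, that is,
\[\Hol^{(2)}(\Gamma)=\big(\beta(\Gamma_b)-\beta(\Gamma_a)\big)\beta(\Gamma_1)^{-1}\quad\text{modulo }[\partial,\End^{-2}(V)].\]
Together with the case of paths, this is the main theorem of \cite{AS2}.

\begin{remark}
The classical example of the Hopf invariant shows what truncation loses. Let $\A=\mathbb{R}[y]/(y^3)$, with $y$ of degree $-1$ and $\partial=0$. Let
$\alpha=\omega\otimes y$, where $\omega$ is a $2$-form on $S^2$ with integral one. Suppose that $\sigma:\Delta_3\to S^2$ is constant near the boundary. Then
$\Phi_1=\Phi_2=1$ and $\Phi_3=1+\eta\otimes y+\eta'\otimes y^2$, where $d\eta=-\sigma^*\omega$ and $d\eta'=\pm\,\eta\wedge\sigma^*\omega$. Moreover $\Phi_3=1$ on the facets
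containing $v_3$. By Lemma \ref{factor} and Stokes' theorem,
\[\beta(\sigma)=\pm\Big(\int_{\Delta_3}\eta\wedge\sigma^*\omega\Big)y^2 .\]
By Whitehead's formula \cite{W}, the coefficient is the Hopf invariant of $\sigma$, up to sign. By \eqref{recursion}, $\beta(\sigma)$ is also the top component of
$\Hol_\alpha(\sigma)$. Since $y^2=\frac12[y,y]$, this element vanishes both in the $2$-truncation of $\A$ and in its semiabelian quotient in the sense of \cite{K}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS}
C. Arias Abad, F. Sch\"atz,
{\em The $\mathsf{A}_\infty$ de Rham theorem and integration of representations up to homotopy},
Int. Math. Res. Not. 2013, no. 16; arXiv:1011.4693.

\bibitem{AS2}
C. Arias Abad, F. Sch\"atz,
{\em Higher holonomies: comparing two constructions}, Differential Geom. Appl. {\bf 40} (2015); arXiv:1404.0729.

\bibitem{AS3}
C. Arias Abad, F. Sch\"atz,
{\em Holonomies for connections with values in $L_\infty$-algebras}, Homology Homotopy Appl. {\bf 16} (2014), 89--118.

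\bibitem{AV}
C. Arias Abad, S. V\'elez V\'asquez,
{\em The higher Riemann-Hilbert correspondence and principal 2-bundles}, arXiv:2007.07941.

\bibitem{BaezS}
J. Baez, U. Schreiber,
{\em Higher gauge theory: 2-connections on 2-bundles}, arXiv:hep-th/0412325.

\bibitem{BS}
J. Block, A. Smith,
{\em The higher Riemann-Hilbert correspondence}, Adv. Math. {\bf 252} (2014), 382--405.

\bibitem{BGNT}
P. Bressler, A. Gorokhovsky, R. Nest, B. Tsygan,
{\em Comparison of spaces associated to DGLA via higher holonomy}, arXiv:1906.11977.

\bibitem{Chen}
K.-T. Chen,
{\em Iterated path integrals}, Bull. Amer. Math. Soc. {\bf 83} (1977), 831--879.

\bibitem{FP1}
J. Faria Martins, R. Picken,
{\em On two-dimensional holonomy}, Trans. Amer. Math. Soc. {\bf 362} (2010), 5657--5695.

\bibitem{FP2}
J. Faria Martins, R. Picken,
{\em The fundamental Gray 3-groupoid of a smooth manifold and local 3-dimensional holonomy based on a 2-crossed module},
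Differential Geom. Appl. {\bf 29} (2011), 179--206.

\bibitem{Ge}
E. Getzler,
{\em Higher holonomy for curved $L_\infty$-algebras 1: simplicial methods}, arXiv:2408.11157.

\bibitem{HP}
S. Holtrop, J. Pedregal,
{\em Higher holonomy for higher Lie algebroid connections on graded vector bundles}, arXiv:2611.09300.

\bibitem{I}
K. Igusa,
{\em Iterated integrals of superconnections}, arXiv:0912.0249.

\bibitem{Il}
L. Illusie,
{\em Complexe cotangent et d\'eformations II}, Lecture Notes in Math. {\bf 283}, Springer, 1972.

\bibitem{K}
M. Kapranov,
{\em Membranes and higher groupoids}, arXiv:1502.06166.

\bibitem{L}
J. Lurie, {\em Higher algebra}, 2017.

\bibitem{May}
J. P. May,
{\em Simplicial objects in algebraic topology}, Van Nostrand, 1967.

\bibitem{Q}
D. Quillen,
{\em Rational homotopy theory}, Ann. of Math. {\bf 90} (1969), 205--295.

\bibitem{SW}
U. Schreiber, K. Waldorf,
{\em Smooth functors vs. differential forms}, Homology Homotopy Appl. {\bf 13} (2011), 143--203.

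\bibitem{SS}
S. Schwede, B. Shipley,
{\em Equivalences of monoidal model categories}, Algebr. Geom. Topol. {\bf 3} (2003), 287--334.

\bibitem{W}
J. H. C. Whitehead,
{\em An expression of Hopf's invariant as an integral}, Proc. Nat. Acad. Sci. USA {\bf 33} (1947), 117--123.

\end{thebibliography}

\end{document}
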